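\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\br}{br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Harish-Chandra modules]{Generalized Harish-Chandra modules over the Lie superalgebra of Cartan W-type}
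\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{m,n}$ be the Lie superalgebra of polynomial vector fields on $\C^{m|n}$, let $\K_{m,n}$ be the Weyl superalgebra, and let $\fk$ be any Lie algebra of even projective vector fields. We show that the non-trivial simple $W_{m,n}$-modules which are locally finite over $\fk$ with finite (resp.\ bounded) multiplicities are in bijection with the non-degenerate simple $\K_{m,n}\otimes U(\gl(m,n))$-modules with the same property. If $\fk$ is abelian and affine, all of them are quotients of tensor modules $F(P,M)$. For non-abelian $\fk$ other modules occur, even multiplicity free ones.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. Modules and submodules over superalgebras carry a $\Z_2$-grading, and isomorphisms are even. Fix $m,n\in\Z_+$, not both zero.

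Let $A$ be the polynomial superalgebra in $m$ even and $n$ odd variables, $W=W_{m,n}$ its Lie superalgebra of derivations, and $\K=\K_{m,n}$ its superalgebra of differential operators. Put $\B=\K\otimes U(\gl(m,n))$. A construction going back to Shen \cite{Sh} and Larsson \cite{La} gives a homomorphism $\pi:U(W)\to\B$. It turns a $\B$-module $N$ into a $W$-module $F(N)$. For $N=P\otimes M$ this is the tensor module $F(P,M)$.

Simple weight modules with finite-dimensional weight spaces were classified by Mathieu \cite{Ma} for $W_{1,0}$, and by Dimitrov, Mathieu and Penkov \cite{DMP} for $W_{0,n}$. For $W_{m,0}$ the bounded case is due to Xue and L\"u \cite{XL}, and the general case to Grantcharov and Serganova \cite{GS}. L\"u and Xue \cite[Theorem 4.4]{LX} proved that every non-trivial simple bounded weight $W_{m,n}$-module is a quotient of a bounded tensor module. Cai, L\"u and Xue \cite{CLX} then treated the modules with finite-dimensional weight spaces for the Cartan subalgebra of $W_{m,0}$. Parallel results for Whittaker modules were found by Zhao and Liu \cite{ZL} and by Futorny and Tantubay \cite{FT}.

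Each of these results assumes finite multiplicities over one particular abelian subalgebra. For reductive Lie algebras, modules with finite or bounded multiplicities over an arbitrary subalgebra $\fk$ are known as generalized Harish-Chandra modules, see \cite{PZ,PS}. Here we study such modules over $W$, where $\fk$ is \emph{any} Lie algebra of even projective vector fields. It need not be abelian or reductive, and it need not contain a torus.

Call a simple $\B$-module $N$ non-degenerate if $\gl(m,n)$ does not act on it by the supertrace. We show that $F(N)$ then has a unique simple quotient $\oF(N)$. Our main theorem says that $N\mapsto\oF(N)$ is a bijection from the non-degenerate simple $\B$-modules with finite (resp.\ bounded) $\fk$-multiplicities onto the non-trivial simple $W$-modules with finite (resp.\ bounded) $\fk$-multiplicities. If $\fk$ is abelian and consists of affine vector fields, then $N\cong P\otimes M$. The theorem of L\"u and Xue is the bounded case for the standard Cartan subalgebra. Two examples mark the limits of the result. The modules $F(P,M)$ do not suffice for $\fk=\gl_2\subset W_{2,0}$, and the theorem fails for a subalgebra spanned by one cubic vector field.

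We use the map $\theta:W\otimes V\to V$ that underlies the $A$-cover of Billig and Futorny \cite{BF}, and the description of $AW$-modules in \cite{XL,LX,BIN}. The arguments of \cite{BF,XL,LX} start from quadratic operators that annihilate bounded modules. We start instead from a functional equation in two variables, which yields a spectral decomposition of $\theta$. Its top component maps a $\B$-module onto $V$.

Section 2 contains the notation and some preparatory lemmas. The spectral decomposition is obtained in Section 3, see Theorem \ref{spectral}. The classification is proved in Section 4, see Theorem \ref{main}.

\section{Preliminaries}

Let $t_1,\dots,t_m$ be the even and $t_{m+1},\dots,t_{m+n}$ the odd variables of $A$. Write $|i|$ for the parity of $t_i$, and put $\partial_i=\frac{\partial}{\partial t_i}$ and $d=\sum_it_i\partial_i$. Let $A_{\le1}$ be the span of $1,t_1,\dots,t_{m+n}$. The eigenspaces of $\ad d$ give a grading $W=\bigoplus_{k\ge-1}W_k$. The subalgebras of \emph{affine} and of \emph{projective} vector fields are
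$$\fa=W_{-1}\oplus W_0,\qquad \fs=\fa+\sum_i\C\,t_id .$$
The standard Cartan subalgebra $H\subset\fa$ is spanned by the $t_i\partial_i$. A $W$-module $V$ is \emph{non-trivial} if $WV\ne0$.

Let $\fk$ be a finite-dimensional Lie algebra and $M$ a locally finite $\fk$-module. For a simple finite-dimensional $\fk$-module $E$, let $[M:E]$ be the supremum of the Jordan--H\"older multiplicities of $E$ in the finite-dimensional submodules of $M$. We say that $M$ is
\begin{itemize}
\item \emph{bounded} if $\sup_E[M:E]<\infty$;
\item \emph{of finite type} if $[M:E]<\infty$ for all $E$;
\item \emph{admissible} if $\dim\Hom_\fk(E,M)<\infty$ for all $E$.
\end{itemize}
Each condition implies the next. Admissibility is equivalent to $\dim\Hom_\fk(Y,M)<\infty$ for all finite-dimensional $Y$. By Frobenius reciprocity, admissibility over a finite-dimensional Lie superalgebra is the same as admissibility over its even part, so we only consider Lie algebras $\fk$.

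\begin{lemma}\label{tensor}
\begin{itemize}
\item[(1)] If $M$ is bounded, of finite type or admissible, then so is $Y\otimes M$ for every finite-dimensional $\fk$-module $Y$.
\item[(2)] If $M$ is admissible, then $\dim\End_\fk(M)v<\infty$ for all $v\in M$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For admissibility use $\Hom_\fk(E,Y\otimes M)=\Hom_\fk(Y^*\otimes E,M)$. In the other cases we may assume that $Y$ is semisimple. Tensor products of semisimple finite-dimensional modules are semisimple, so
$$[Y\otimes M:E]=\sum_{E'}[Y^*\otimes E:E']\,[M:E'].$$
It remains to recall that $Y^*\otimes E$ has length at most $\dim Y$.

(2) Restrict the endomorphisms to the finite-dimensional module $U(\fk)v$.
\end{proof}

An $AW$-module is a module over the smash product $\bar U=A\cdot U(W)=U(W)\cdot A$. By \cite[Lemmas 3.5 and 3.6]{LX} there is an isomorphism
$$\bar U\cong\K\otimes U\Big(\bigoplus_{k\ge0}W_k\Big).$$
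Here $\K$ is generated by $A$ and the $\partial_i$, and the matrix unit $E_{ij}\in\gl(m,n)=W_0$ in the second factor is the element $(t_i\partial_j)-t_i\cdot\partial_j$ of $\bar U$. Put
$$\ep=\sum_iE_{ii}=d-\sum_it_i\cdot\partial_i .$$
The eigenspaces of $\ad\ep$ give a grading $\bar U=\bigoplus_{k\ge0}\bar U_k$ with $\bar U_0=\B$. In particular $\ep$ is central in $\B$. For $X\in W$, let $X^{(k)}$ be its component in $\bar U_k$. The homomorphism $\pi$ is the projection $\bar U\to\bar U_0$. Thus $\B=\pi(U(W))A$, and
$$\pi(f\partial_i)=f\partial_i+\sum_j(-1)^{|j|(|f|-1)}\partial_j(f)E_{ji},\qquad f\in A.$$
For a $\B$-module $N$, let $F(N)$ be the space $N$ with $X\in W$ acting as $\pi(X)=X^{(0)}$.

Put $G_{ij}=\delta_{ij}-(-1)^{|i||j|}E_{ji}$. The formula for $\pi$ gives
\begin{equation}\label{G}
\pi(f\partial_i)t_j-(-1)^{|i||j|}\pi(ft_j\partial_i)=fG_{ij}.
\end{equation}
A simple $\B$-module is non-degenerate if and only if some $G_{ij}$ acts on it by a nonzero operator.

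\begin{lemma}\label{order}
$\pi(W)A=\pi(W)A_{\le1}$.
\end{lemma}
\begin{proof}
Multiply \eqref{G} by $t_k$ on the right. The right side becomes $\pm ft_kG_{ij}$, which lies in $\pi(W)A_{\le1}$ by \eqref{G}. Hence $\pi(W)t_jt_k\subset\pi(W)A_{\le1}$, and we conclude by induction on the degree.
\end{proof}

Take homogeneous coordinates $x_0,\dots,x_{m+n}$, with $x_0$ even and $t_i=x_i/x_0$. Let $S^k$ be the space of polynomials of degree $k$ in them, and let $\mathcal D$ be their Weyl superalgebra. Let $\mathcal A=\bigoplus_{k\in\Z}\mathcal A_k$ be the polynomial superalgebra with $x_0$ inverted, so that $\mathcal A_0=A$. The operators $e_{pq}=x_p\partial_{x_q}$ span $\g=\gl(m+1,n)$. Restriction to $A$ maps $\g$ onto $\fs$, with $e_{00}\mapsto-d$ and $e_{0i}\mapsto\partial_i$.

Let $Z$ be the center of $U(\g)$. Let $Z'\subset\mathcal D\otimes U(\g)$ be its image under the diagonal map, and put $Z''=1\otimes Z$. For $k\in\Z_+$ consider
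$$\mathcal P_k=\mathcal D\otimes U(\g)\otimes(S^k)^*,\qquad \mathcal E_k=\big(S^k\otimes U(\g)\otimes(S^k)^*\big)^\g\subset\mathcal P_k,$$
where $\g$ acts on $\mathcal D$ and $U(\g)$ by commutators.

\begin{lemma}\label{invariants}
$\mathcal P_k^\g=Z'Z''\mathcal E_k$.
\end{lemma}
\begin{proof}
Filter $\mathcal P_k$ by the order in $\mathcal D$ plus the degree in $U(\g)$, and let $\eta_p$ be the symbol of $\partial_{x_p}$. The first fundamental theorem for $\g$ \cite{Se} says that the invariants in a mixed tensor power of $S^1$ are spanned by the complete contractions. This applies to $\gr\mathcal P_k$, which is a direct sum of direct summands of such powers.

In a complete contraction, each factor $\eta$ is joined to a factor $x$ through a chain of $j\ge0$ factors $e$. Denote the invariant given by such a chain by $\kappa_j$. The invariants without $\eta$ have degree $k$ in $x$, and they lift to $\mathcal E_k$ by symmetrization. Hence
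$$(\gr\mathcal P_k)^\g=\C[\kappa_0,\kappa_1,\dots]\cdot\gr\mathcal E_k .$$
The closed chain of $j+1$ factors $e$ is the symbol of an element of $Z$. The symbol of its image in $Z'$ is obtained by replacing $e_{pq}$ with $e_{pq}+x_p\eta_q$. The difference of these two symbols is $\pm(j+1)\kappa_j$ plus a polynomial in $\kappa_0,\dots,\kappa_{j-1}$. So every $\kappa_j$ is the symbol of an element of the algebra $Z'Z''$. The lemma follows by induction on the filtration.
\end{proof}

The last lemma of this section solves the functional equation. Let $\mathcal F_1$ and $\mathcal F_2$ be the subspaces of $\C[[z,w]]$ spanned respectively by the series
$$f(z)\,g\Big(\frac w{1-z}\Big)\quad\text{and}\quad f(w)\,g\Big(\frac z{1-w}\Big),$$
where $f,g$ are formal power series in one variable. Both spaces are stable under $\partial_z$ and $\partial_w$. We also use the formal coordinates $\alpha,\beta$ defined by
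\begin{equation}\label{coordinates}
e^\alpha=1-z,\qquad e^\beta=1-\frac w{1-z}.
\end{equation}
Then $e^{\alpha+\beta}=1-z-w$ and $\mathcal F_1=\C[[\alpha]]\otimes\C[[\beta]]$.

\begin{lemma}\label{series}
Suppose that $\Phi_1\in\mathcal F_1$, $\Phi_2\in\mathcal F_2$ and $(\partial_z-\partial_w)^2(\Phi_1-\Phi_2)=0$. Then $\Phi_1$ is a linear combination of the series
$$e^{j\alpha}(\alpha+\beta)^le^{s(\alpha+\beta)},\qquad j,l\in\Z_+,\ s\in\C.$$
\end{lemma}
\begin{proof}
Put $\Phi=(\partial_z-\partial_w)^2\Phi_1\in\mathcal F_1\cap\mathcal F_2$. In the first three steps we show that a power of $\partial_z-\partial_w$ kills $\Phi$. We may assume that $\Phi\ne0$. Write
\begin{equation}\label{two}
\Phi=\sum_if_i(z)\,g_i\Big(\frac w{1-z}\Big)=\sum_j\tilde f_j(w)\,\tilde g_j\Big(\frac z{1-w}\Big),
\end{equation}
where each of the four finite families is linearly independent.

\emph{Step 1: differential equations.} Let $\vartheta=z\partial_z$ and $\mathcal O=\C[(1-z)^{-1}]$, so that $\vartheta\mathcal O\subset\mathcal O$. Let $\mathcal R$ be the union of the finitely generated $\vartheta$-stable $\mathcal O$-submodules of $\C[[z]]$. It is a vector space with $z\mathcal R\subset\mathcal R$. We claim that all four families lie in $\mathcal R$.

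Expand $\Phi=\sum_l\varphi_l(z)w^l$ and $g_i(w)=\sum_lg_{il}w^l$. Then
\begin{equation}\label{coeff}
\varphi_l=(1-z)^{-l}\sum_ig_{il}f_i .
\end{equation}
The derivation $\nabla=(1-w)\partial_w-\vartheta$ kills $z/(1-w)$. By the second expression in \eqref{two}, the series $\nabla^k\Phi$ are linearly dependent over $\C((w))$. Hence, for some $r\ge1$,
$$\vartheta^r\Phi\in\sum_{k<r}\C((w))[\partial_w]\,\vartheta^k\Phi .$$
Comparing coefficients of $w^l$ shows that the span $L$ of all $\vartheta^k\varphi_l$ with $k<r$ is $\vartheta$-stable. By \eqref{coeff}, $L$ lies in the finitely generated module $\sum_{i}\sum_{k<r}\mathcal O\vartheta^kf_i$. Since $\mathcal O$ is noetherian, $L\subset\mathcal R$.

Now \eqref{coeff} and the independence of the $g_i$ give $f_i\in\mathcal R$. By the independence of the $\tilde f_j$, each $\tilde g_j$ is a linear combination of the series $(\nabla^k\Phi)(z,0)\in L$. So $\tilde g_j\in\mathcal R$. Interchanging $z$ and $w$ completes the proof of the claim.

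\emph{Step 2: continuation and growth.} Any $f\in\mathcal R$ satisfies an equation $\vartheta^rf=\sum_{k<r}c_k\vartheta^kf$ with $c_k\in\mathcal O$. Its singular points are among $0,1,\infty$, and it is regular singular at $0$ and $\infty$. By the classical theory of such equations, $f$ converges, extends holomorphically to $\Omega=\C\setminus[1,\infty)$, and has at most polynomial growth as $z\to\infty$ in $\Omega$.

The involution $\iota(z)=z/(z-1)$ preserves $\Omega$, fixes $0$, and interchanges $1$ and $\infty$. With $\rho=1-z-w$ we have
\begin{align*}
\Phi\Big(-\frac z\rho,-\frac w\rho\Big)&=\sum_j(\tilde g_j\circ\iota)(z)\,(\tilde f_j\circ\iota)\Big(\frac w{1-z}\Big)\\
&=\sum_i(g_i\circ\iota)(w)\,(f_i\circ\iota)\Big(\frac z{1-w}\Big).
\end{align*}
Step 1 applies to this series too. So $f\circ\iota\in\mathcal R$ for each $f$ in the four families. Consequently there is an integer $K$ such that each such $f$ is $O(|z|^K)$ as $z\to\infty$ in $\Omega$, and $O(|1-z|^{-K})$ as $z\to1$ in $\Omega$.

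\emph{Step 3: restriction to lines.} For small real $\tau$ and small $z$, \eqref{two} gives
\begin{align*}
\Phi(z,\tau-z)&=\sum_if_i(z)\,g_i\Big(1-\frac{1-\tau}{1-z}\Big)\\
&=\sum_j\tilde f_j(\tau-z)\,\tilde g_j\Big(1-\frac{1-\tau}{1-\tau+z}\Big).
\end{align*}
The first sum is holomorphic on $\C\setminus[1,\infty)$ and the second on $\C\setminus(-\infty,\tau-1]$. These domains cover $\C$ and have connected intersection. Both sums are $O(|z|^{2K})$ at infinity. By Liouville's theorem, $\Phi(z,\tau-z)$ is a polynomial in $z$ of degree at most $2K$. Since $\Phi$ is holomorphic near the origin, $(\partial_z-\partial_w)^{2K+1}\Phi=0$.

\emph{Step 4: conclusion.} A power of $\partial_z-\partial_w$ now kills $\Phi_1$. So $\Phi_1$ is a polynomial in $1-z$ over $\C[[z+w]]$, that is, a finite sum $\sum_{j\ge0}e^{j\alpha}h_j(\alpha+\beta)$. The space $\C[[\alpha]]\otimes\C[[\beta]]$ is stable under $\partial_\alpha-\partial_\beta$, which acts on the $j$-th summand by $j$. Hence it contains each $h_j(\alpha+\beta)$. Expanding in $\beta$, we see that the derivatives of $h_j$ span a finite-dimensional space. Therefore $h_j$ is an exponential polynomial.
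\end{proof}

\section{The $AW$-module $W\otimes V$}

Let $V$ be a $W$-module. As in \cite{BF,LX}, we make $W\otimes V$ an $AW$-module by letting $W$ act diagonally and $A$ act on the first factor. The map
$$\theta:W\otimes V\to V,\qquad X\otimes v\mapsto Xv,$$
is a $W$-homomorphism. The element $\ep$ acts by
\begin{equation}\label{eps}
\ep(f\partial_i\otimes v)=f\partial_i\otimes(d-1)v-\sum_j(-1)^{|i||j|}ft_j\partial_i\otimes\partial_jv .
\end{equation}
We call $V$ \emph{$\ep$-finite} if $\dim\theta(\C[\ep]u)<\infty$ for every $u\in W\otimes V$.

\begin{lemma}\label{admissible}
If $V$ is admissible over a subalgebra $\fk\subset\fs_{\bar0}$, then $V$ is $\ep$-finite.
\end{lemma}
\begin{proof}
Replace $\fk$ by its preimage in $\g_{\bar0}$, and put $M=\fs\otimes V$. The surjection
$$\mu:A\otimes M\to W\otimes V,\qquad f\otimes X\otimes v\mapsto fX\otimes v,$$
commutes with $A$ and with the diagonal action of $\g$. So it commutes with $\ep$, which acts on $A\otimes M$ as
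$$1\otimes d-\sum_it_i\otimes\partial_i=-x_0^{-1}\hat x_0,\qquad\text{where}\quad \hat x_q=\sum_p(-1)^{|p||q|}x_p\otimes e_{qp}.$$
Write $u\in A\otimes M$ as $u=x_0^{-k}u_0$, with $k\ge1$ and $u_0\in S^k\otimes M$.

The elements of $\mathcal P_k$ act as maps $\mathcal A\otimes S^k\otimes M\to\mathcal A\otimes M$. The elements $\hat x_q\in\mathcal D\otimes U(\g)$ transform under $\g$ in the same way as the $x_q$. Hence
$$\sum_{q_1,\dots,q_r}\hat x_{q_1}\cdots\hat x_{q_r}\,\partial_{x_{q_r}}\cdots\partial_{x_{q_1}}$$
is invariant. Applying this operator and then multiplying by the factor from $S^k$ defines an element $\Psi_r\in\mathcal P_k^\g$. On $x_0^{-k}\otimes u_0$ only the term $q_1=\dots=q_r=0$ contributes, so
$$\Psi_r(x_0^{-k}\otimes u_0)=k(k+1)\cdots(k+r-1)\,\ep^ru .$$
Lemma \ref{invariants} now gives
$$\theta\mu(\C[\ep]u)\subset Z\cdot\theta\mu\big(Z''x_0^{-k}\mathcal E_ku_0\big).$$
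The algebras $\mathcal E_k$, $Z''$ and $Z$ act by $\fk$-endomorphisms on the admissible modules $S^k\otimes M$, $M$ and $V$ respectively. By Lemma \ref{tensor}, the right side is finite-dimensional.
\end{proof}

For $\fk\subset\fa$ there is a shorter proof. In that case $W\otimes V$ is locally finite over $\fk$, and all the maps $\theta\ep^r$ are $\fk$-homomorphisms.

\begin{lemma}\label{twopoint}
Let $V$ be $\ep$-finite, $X\in W$ and $u\in W\otimes V$. Then the series
$$\theta\big(e^{\alpha\ep}(X\otimes\theta(e^{\beta\ep}u))\big)\in V[[\alpha,\beta]]$$
is a finite sum of terms $e^{s\alpha+s'\beta}p(\alpha,\beta)$, with $p\in V[\alpha,\beta]$ and $s-s'\in-1+\Z_+$.
\end{lemma}
\begin{proof}
Let $W$ act diagonally on $W\otimes W\otimes V$. Letting $A$ act on the first or on the second factor gives two $AW$-module structures. Denote the corresponding operators by $t_i^{(1)},\ep_1$ and $t_i^{(2)},\ep_2$. Put $h_i=t_i^{(1)}-t_i^{(2)}$. Since $[\partial_i,t_j^{(1)}]=[\partial_i,t_j^{(2)}]=\delta_{ij}$, we have $[\partial_i,h_j]=0$ and
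$$[\ep_1,\ep_2]=y,\qquad\text{where}\quad y=\ep_2-\ep_1=\sum_ih_i\partial_i .$$
This implies the following identities of formal series:
\begin{equation}\label{group}
\begin{split}
\Gamma:=e^{-wy}(1-z-w)^{\ep_1}&=(1-z)^{\ep_1}\Big(1-\frac w{1-z}\Big)^{\ep_2}\\
&=(1-w)^{\ep_2}\Big(1-\frac z{1-w}\Big)^{\ep_1}.
\end{split}
\end{equation}
Indeed, by the Campbell--Hausdorff formula they may be checked in the faithful representation $\ep_1\mapsto\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, $\ep_2\mapsto\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ of the two-dimensional Lie algebra. There all three products equal $\left(\begin{smallmatrix}1-z-w&-w\\0&1\end{smallmatrix}\right)$. Note that $(\partial_z-\partial_w)\Gamma=y\Gamma$.

On $W\otimes(W\otimes V)$ we have $\ep_2=1\otimes\ep+\nu$, where
$$\nu=\ad d\otimes1-\sum_i(1\otimes t_i)(\ad\partial_i\otimes1).$$
The operator $\nu$ commutes with $1\otimes\ep$, and $\nu-k$ maps $W_k\otimes W\otimes V$ into $W_{k-1}\otimes W\otimes V$. So $\nu$ is diagonalizable, with eigenvalues in $-1+\Z_+$.

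Let $\zeta\in W\otimes W\otimes V$. Since $V$ is $\ep$-finite, it follows that $(1\otimes\theta)\C[\ep_2]\zeta$ is finite-dimensional. Put $\Theta=\theta(1\otimes\theta)$. We have $(1\otimes\theta)\ep_1=\ep(1\otimes\theta)$. Using $\ep$-finiteness once more, we get
\begin{equation}\label{rank}
\Theta e^{\alpha\ep_1}e^{\beta\ep_2}\zeta=\theta e^{\alpha\ep}(1\otimes\theta)e^{\beta\ep_2}\zeta\in\C[[\alpha]]\otimes\C[[\beta]]\otimes V .
\end{equation}
Let $\sigma$ be the signed flip of the two factors $W$. It interchanges $\ep_1$ and $\ep_2$. By \eqref{group} and \eqref{rank}, applied to $\zeta$ and to $\sigma\zeta$,
$$\Phi_1:=\Theta\Gamma\zeta\in\mathcal F_1\otimes V,\qquad \Phi_2:=\Theta\sigma\Gamma\zeta\in\mathcal F_2\otimes V .$$

As $V$ is a $W$-module, $\Theta-\Theta\sigma=\theta\circ\br$, where $\br(Y\otimes Y'\otimes v)=[Y,Y']\otimes v$. The expression
$$[t_iY,Y']-(-1)^{|i||Y|}[Y,t_iY']=-(-1)^{(|i|+|Y|)|Y'|}Y'(t_i)Y-(-1)^{|i||Y|}Y(t_i)Y'$$
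is $A$-bilinear in $Y,Y'$, with the usual signs. Thus $\br\circ h_ih_j=0$, and so $\br\circ y^2=0$. Therefore
$$(\partial_z-\partial_w)^2(\Phi_1-\Phi_2)=\theta\br(y^2\Gamma\zeta)=0 .$$
In the coordinates \eqref{coordinates} we have $\Phi_1=\Theta e^{\alpha\ep_1}e^{\beta\ep_2}\zeta$. By Lemma \ref{series}, this is a finite sum of terms $e^{(s+j)\alpha+s\beta}(\alpha+\beta)^lv$ with $j\in\Z_+$.

Finally, write $X\otimes u=\sum_{k\ge-1}\zeta_k$ with $\nu\zeta_k=k\zeta_k$. The series in the statement equals $\sum_ke^{-k\beta}\,\Theta e^{\alpha\ep_1}e^{\beta\ep_2}\zeta_k$, which has the required form.
\end{proof}

Let $V$ be $\ep$-finite. Setting $\beta=0$ in the lemma shows that $\theta(e^{\alpha\ep}u)$ is an exponential polynomial for $u\in W\otimes WV$. The same holds for every $u\in W\otimes V$, because $(\ep+1)u\in W\otimes WV$ by \eqref{eps}. So there is a unique finite expansion
$$\theta(e^{\alpha\ep}u)=\sum_{s\in\C}e^{s\alpha}p_s(u;\alpha),\qquad p_s(u;\alpha)\in V[\alpha].$$
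Define even linear maps $\theta_s:W\otimes V\to V$ by $\theta_s(u)=p_s(u;0)$. Then $\theta=\sum_s\theta_s$. Differentiation gives $p_s((\ep-s)u;\alpha)=\partial_\alpha p_s(u;\alpha)$. Hence, for each $u$,
\begin{equation}\label{nilpotent}
\theta_s((\ep-s)^lu)=0\quad\text{for large } l .
\end{equation}
Put $V^s=\sum_{k\in\Z_+}\theta_{s+k}(W\otimes V)$. Since $\B\subset\bar U$, the space $W\otimes V$ is a $\B$-module, and $F(W\otimes V)$ is defined. Its $W$-action differs in general from the diagonal one.

\begin{theorem}\label{spectral}
Let $V$ be an $\ep$-finite $W$-module.
\begin{itemize}
\item[(1)] Each $V^s$ is a submodule, and $\theta_s$ induces a surjective $W$-homomorphism $F(W\otimes V)\to V^s/V^{s+1}$.
\item[(2)] $\theta_s(W\otimes V^{s'})=0$ unless $s-s'\in-1+\Z_+$.
\item[(3)] If $V$ is simple and non-trivial, then $\{s\mid\theta_s\ne0\}$ equals $\{c\}$ or $\{c,c-1\}$ for a unique $c=c(V)$. The map $\theta_c:F(W\otimes V)\to V$ is a surjective $W$-homomorphism.
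\end{itemize}
\end{theorem}
\begin{proof}
(1) For $X\in W$ we have
$$X\theta(e^{\alpha\ep}u)=\theta(Xe^{\alpha\ep}u)=\sum_{k\ge0}e^{-k\alpha}\theta(e^{\alpha\ep}X^{(k)}u).$$
Comparing coefficients gives $X\theta_s(u)=\sum_{k\ge0}\theta_{s+k}(X^{(k)}u)$, and both assertions follow.

(2) In the series of Lemma \ref{twopoint}, the coefficient of $e^{s\alpha+s'\beta}$ has constant term $\theta_s(X\otimes\theta_{s'}(u))$.

(3) The set is not empty, since $\theta\ne0$. If $s$ and $s'$ belong to it, then $V^{s'}=V$ by (1), so $s-s'\in-1+\Z_+$ by (2). By symmetry, $s-s'\in\{-1,0,1\}$. This proves the first assertion. The second follows from (1), because $V^c=V$ and $V^{c+1}=0$.
\end{proof}

\section{Classification of Generalized Harish-Chandra Modules}

Put $D_i=\sum_jG_{ij}\partial_j\in\B$. Then
$$[D_i,t_j]=G_{ij},\qquad[D_i,\partial_j]=0,\qquad[\pi(d),D_i]=-D_i .$$
By Dixmier's version of Schur's lemma, $\ep$ acts by a scalar on every simple $\B$-module. The idea of recovering the action of $A$ from quadratic elements of $U(W)$, used in the next lemma, comes from the study of $F(P,M)$ in \cite{LLZ,XW}.

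\begin{lemma}\label{top}
Let $N$ be a $\B$-module on which $\ep$ acts by the scalar $c$.
\begin{itemize}
\item[(1)] For $f\in A$ and $v\in F(N)$ we have $\theta\big((\ep-c+1)(f\partial_i\otimes v)\big)=fD_iv$.
\item[(2)] Every subquotient of $F(N)$ is $\ep$-finite. It satisfies $\theta_c=\theta\circ(\ep-c+1)$, and $\theta_s=0$ for $s\ne c,c-1$.
\item[(3)] If $N$ is simple and non-degenerate, then $F(N)$ has a largest proper submodule. The simple quotient $\oF(N)$ is non-trivial, and $c(\oF(N))=c$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) On $N$ we have $\pi(d)=c+\sum_jt_j\partial_j$. By \eqref{eps} and \eqref{G}, the left side equals
$$\sum_j\big(\pi(f\partial_i)t_j-(-1)^{|i||j|}\pi(ft_j\partial_i)\big)\partial_jv=fD_iv .$$

(2) By (1) and \eqref{eps}, the map $\theta\circ(\ep-c+1)\ep$ sends $f\partial_i\otimes v$ to
$$fD_i(\pi(d)-1)v-\sum_j(-1)^{|i||j|}ft_jD_i\partial_jv=f\Big(\pi(d)-\sum_jt_j\partial_j\Big)D_iv=cfD_iv .$$
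Hence $\theta\circ(\ep-c+1)(\ep-c)=0$. This identity passes to subquotients and gives
$$\theta e^{\alpha\ep}=e^{c\alpha}\,\theta\circ(\ep-c+1)-e^{(c-1)\alpha}\,\theta\circ(\ep-c).$$

(3) By (1), a $W$-submodule $N'$ contains $AD_iN'$. So it contains the $\B$-submodule $\pi(U(W))AD_iN'=\B D_iN'$. Thus every proper $W$-submodule lies in $\bigcap_i\ker D_i$. This intersection is not $N$, because $[D_i,t_j]=G_{ij}$. So the sum $N_0$ of all proper submodules is proper.

If $\theta_c$ vanished for $F(N)/N_0$, then $N_0$ would contain every $AD_iN$, and hence $\sum_i\B D_iN=N$. So $\theta_c\ne0$, which proves the remaining assertions.
\end{proof}

For a non-trivial simple $W$-module $V$, consider the coinduced $\B$-module
$$\tilde V=\{\psi\in\Hom_\C(\B,V)\mid\psi(\pi(X)b)=X\psi(b)\ \text{for all } X\in W,\ b\in\B\},$$
with the action $(b'\psi)(b)=\psi(bb')$. The map $\ev:F(\tilde V)\to V$, $\psi\mapsto\psi(1)$, is a $W$-homomorphism. Any even $W$-homomorphism $\phi:F(N)\to V$ lifts to the $\B$-homomorphism $N\to\tilde V$ that sends $v$ to $b\mapsto\phi(bv)$. Moreover,
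\begin{equation}\label{injective}
\psi\in\tilde V\ \text{ and }\ \psi(A_{\le1})=0\quad\Longrightarrow\quad\psi=0 .
\end{equation}
Indeed, Lemma \ref{order} gives $W\psi(A)=W\psi(A_{\le1})=0$. Since $V$ is simple and non-trivial, $\psi(A)=0$. Hence $\psi(\B)=U(W)\psi(A)=0$.

\begin{theorem}\label{bijection}
The assignment $N\mapsto\oF(N)$ is a bijection between the isomorphism classes of non-degenerate simple $\B$-modules and those of non-trivial simple $\ep$-finite $W$-modules.
\end{theorem}
\begin{proof}
The assignment is well defined by Lemma \ref{top}. Let $V$ be non-trivial, simple and $\ep$-finite, and put $c=c(V)$. By Theorem \ref{spectral}(3), there is $u\in W\otimes V$ such that $b\mapsto\theta_c(bu)$ is a nonzero element of $\tilde V$. By \eqref{nilpotent} and \eqref{injective}, a power of $\ep-c$ kills this element. So the $\B$-submodule
$$\tilde V_c=\{\psi\in\tilde V\mid\ep\psi=c\psi\}$$
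is nonzero. Applying $\ev$ to Lemma \ref{top}(1), we obtain
$$(D_i\psi)(f)=\theta\big((\ep-c+1)(f\partial_i\otimes\ev\psi)\big),\qquad\psi\in\tilde V_c,\ f\in A .$$
Thus $D_i\psi$ depends only on $\ev\psi$. Every nonzero $\B$-submodule $N'\subset\tilde V_c$ satisfies $\ev(N')=V$, and therefore $D_iN'=D_i\tilde V_c$. These spaces are not all zero. Otherwise $\theta\circ(\ep-c+1)=0$, which forces $\theta_c=0$.

It follows that $N=\sum_i\B D_i\tilde V_c$ is nonzero and lies in every nonzero submodule of $\tilde V_c$. So $N$ is the unique simple submodule of $\tilde V_c$. It is non-degenerate, since $D_iN=D_i\tilde V_c\ne0$ for some $i$. The map $\ev$ induces an isomorphism $\oF(N)\cong V$.

Suppose also that $V\cong\oF(N')$ with $N'$ simple and non-degenerate. By Lemma \ref{top}(3), $\ep$ acts on $N'$ by $c$. The projection $F(N')\to V$ lifts to an embedding $N'\to\tilde V_c$, so $N'\cong N$.
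\end{proof}

\begin{lemma}\label{transfer}
Let $N$ be a non-degenerate simple $\B$-module, $V=\oF(N)$, and $\fk$ a subalgebra of $\fs_{\bar0}$. The following hold for the underlying $\fk$-modules.
\begin{itemize}
\item[(1)] $F(N)$ is a subquotient of $\End(S^1)\otimes V$.
\item[(2)] If $\fk\subset\fa$, then $F(N)$ embeds in $A_{\le1}^*\otimes V$, and $V$ embeds in $Y^*\otimes F(N)$ for some finite-dimensional $\fk$-module $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\phi:F(N)\to V$ be the projection. Since $N$ embeds in $\tilde V$, \eqref{injective} shows that $\phi(A_{\le1}v)=0$ only for $v=0$.

(1) The preimage of $\fk$ in $\g_{\bar0}$ acts on $N'=\mathcal A_{-1}\otimes_AN=x_0^{-1}\otimes N$ by the Leibniz rule. The multiplication map $S^1\otimes N'\to F(N)$ is equivariant and surjective. Composing it with $\phi$ gives an equivariant map $N'\to(S^1)^*\otimes V$. This map is injective, because $x_0^{-1}S^1=A_{\le1}$.

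(2) Now $A_{\le1}$ is $\fk$-stable, and $v\mapsto(f\mapsto\phi(fv))$ is the first embedding. For the second, let $I=\{b\in\B\mid b\ker\phi=0\}$. This left ideal satisfies $I\pi(W)\subset I$, and it contains the $D_i$ by the proof of Lemma \ref{top}(3). So the vectors killed by $I$ form a proper $W$-submodule containing $\ker\phi$, which must be $\ker\phi$ itself.

The algebra $\B$ is noetherian, and $\ad\pi(\fk)$ acts locally finitely on it and preserves $I$. Hence $I$ is generated by a finite-dimensional $\ad\pi(\fk)$-stable subspace $Y$. The map $v\mapsto(b\mapsto bv)$ is a $\fk$-homomorphism $F(N)\to Y^*\otimes F(N)$ with kernel $\ker\phi$.
\end{proof}

\begin{lemma}\label{abelian}
Let $N$ be a simple $\B$-module such that $F(N)$ is admissible over an abelian subalgebra $\fk\subset\fa_{\bar0}$. Then $N\cong P\otimes M$ for a simple $\K$-module $P$ and a simple $\gl(m,n)$-module $M$.
\end{lemma}
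\begin{proof}
For $X\in\fk$ we have $\pi(X)=X\otimes1+1\otimes\bar X$, where $\bar X\in W_0$ is the linear part of $X$. All the operators $X\otimes1$ and $1\otimes\bar X$ commute with each other. They therefore have a common homogeneous eigenvector $v$ in one of the finite-dimensional eigenspaces of $\pi(\fk)$. In particular $\fk\otimes1$ acts locally finitely on $N=\B v$.

Let $\chi$ be the eigenvalue of $\fk\otimes1$ on $v$. For a $\K$-submodule $Q\subset N$, let $Q^\chi$ be its $\chi$-eigenspace. The operators $1\otimes\bar X$ are scalars on $\K v$, so $\dim(\K v)^\chi<\infty$.

The condition $Q^\chi=0$ is equivalent to the vanishing of the generalized eigenspace, so it is preserved by sums and homomorphic images. The sum of all $Q$ with $Q^\chi=0$ is thus a proper $\B$-submodule, and hence zero. Choose a nonzero $Q\subset\K v$ with $\dim Q^\chi$ minimal. Every nonzero $\K$-submodule of $Q$ then contains $Q^\chi$, so $P=\K Q^\chi$ is simple. By \cite[Lemmas 2.1 and 3.3]{LX}, a simple $\B$-module with a simple $\K$-submodule $P$ has the form $P\otimes M$ with $M$ simple.
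\end{proof}

\begin{theorem}\label{main}
Let $\fk$ be any subalgebra of $\fs_{\bar0}$.
\begin{itemize}
\item[(1)] Every non-trivial simple $W$-module that is admissible over $\fk$ is isomorphic to $\oF(N)$ for a non-degenerate simple $\K\otimes U(\gl(m,n))$-module $N$, unique up to isomorphism.
\item[(2)] Let $N$ be simple and non-degenerate. Then $\oF(N)$ is of finite type (resp.\ bounded) over $\fk$ if and only if $F(N)$ is. If $\fk\subset\fa$, the same holds for admissibility.
\item[(3)] If $\fk\subset\fa$ is abelian, then the module in (1) is the unique simple quotient of a tensor module $F(P,M)$ with $P$ and $M$ simple.
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma \ref{admissible} and Theorem \ref{bijection}. Finite type and boundedness pass to subquotients, and admissibility passes to submodules. So (2) follows from Lemmas \ref{tensor} and \ref{transfer}. Part (3) follows from (2) and Lemma \ref{abelian}.
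\end{proof}

For $\fk=H$, the common eigenvector in the proof of Lemma \ref{abelian} shows that $P$ and $M$ are weight modules. The bounded modules $F(P,M)$ of this kind are listed in \cite[Lemma 3.8]{LX}, and we recover \cite[Theorem 4.4]{LX}. The modules studied in \cite{GS,CLX} belong to the case where $\fk$ is spanned by $t_1\partial_1,\dots,t_m\partial_m$. Those studied in \cite{ZL,FT} belong to the case where $\fk$ is spanned by $\partial_1,\dots,\partial_m$. Here is a consequence for a non-abelian subalgebra.

\begin{corollary}
A simple $W_{m,0}$-module that is admissible over $\gl_m=W_0$ is multiplicity free over $\gl_m$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, it suffices to treat an admissible $F(N)$ with $N$ simple. The module $N$ is generated by an eigenvector of $\pi(d)$, so $F(N)$ is semisimple over $\gl_m$. By the density theorem, any $\gl_m$-endomorphism of an isotypic component is induced by an element of $\B$, and then also by its projection to $\B^{\gl_m}$. This algebra is commutative, by Lemma \ref{invariants} for $\g=\gl_m$ and $k=0$. So all multiplicities are at most one.
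\end{proof}

The next example shows that Theorem \ref{main}(3) fails for non-abelian $\fk$, even for bounded modules.

\begin{example}
Let $W=W_{2,0}$, $\fk=\gl_2$ and $\gamma\in\C\setminus\Z$. Take two more variables $y_1,y_2$, and put
$$\delta=t_1y_2-t_2y_1,\qquad Q=\C[t_1,t_2,y_1,y_2,\delta^{-1}]\,\delta^\gamma .$$
Then $Q$ is simple over the Weyl algebra in four variables. Indeed, $Q$ is a connection of rank one on $\{\delta\ne0\}$, so a nonzero submodule contains some $\delta^{\gamma+l}$. It contains all of them, by Cayley's identity
$$(\partial_{t_1}\partial_{y_2}-\partial_{t_2}\partial_{y_1})\delta^s=s(s+1)\delta^{s-1}.$$
Let $E_{ij}$ act as $y_i\partial_{y_j}$. Then $\B$ maps onto the algebra of operators of degree zero in $y$. So the $\gamma$-eigenspace $N$ of $\ep$ in $Q$ is a simple $\B$-module. It is non-degenerate, since $\gamma\ne2$. The algebraic Peter--Weyl theorem for $GL_2$ shows that $F(N)$ is multiplicity free over $\fk$, because simple $GL_2$-modules have one-dimensional weight spaces.

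Suppose that $\oF(N)$ is a subquotient of $F(P,M)$ with $P$ and $M$ simple. By Lemma \ref{top}, $\ep$ acts on $M$ by $\gamma$ or $\gamma+1$. So $M$ is not an exterior power of $\C^2$, and then $F(P,M)$ is simple by \cite[Theorem 3.1]{LLZ}. Theorem \ref{bijection} gives $N\cong P\otimes M$.

Now $\partial_{t_1}^k\partial_{t_2}^l\delta^\gamma$ is a nonzero multiple of $y_2^ky_1^l\delta^{\gamma-k-l}$, so $N=\K\delta^\gamma$. This forces $\dim M<\infty$. But $E_{12}^l\delta^\gamma\ne0$ for all $l$, a contradiction. Hence the simple multiplicity free module $\oF(N)$ is not a subquotient of any such $F(P,M)$.
\end{example}

The assumption $\fk\subset\fs$ cannot be dropped from Theorem \ref{main}(1).

\begin{example}
Let $W=W_{1,0}$. For $p=0,1$ consider the simple $W$-module $V_p=\C[t,(t-p)^{-1}]/\C[t]$. Each of its vectors is killed by $(t-p)^lW$ for large $l$. By the Chinese remainder theorem, every $W$-submodule of $V=V_0\otimes V_1$ is a $(W\oplus W)$-submodule. So $V$ is simple.

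The vector field $X=t(t-1)(t-\sqrt2)\partial$ acts triangularly on the basis $t^{-i}\otimes(t-1)^{-j}$, $i,j\ge1$. Its diagonal entries $-i\sqrt2-j(1-\sqrt2)$ are distinct. Thus $V$ is multiplicity free over $\fk=\C X$.

Consider the differentiator $\omega=\sum_{i=0}^4(-1)^i\binom4i(t^{4-i}\partial)(t^i\partial)\in U(W)$, as in \cite{BF}. The coefficients of $\pi(t^{4-i}\partial)\pi(t^i\partial)$ have degree at most two in $i$, so $\pi(\omega)=0$. In particular $\omega$ kills $V_0$ and $V_1$. On $V$ it therefore acts as $2(t\otimes1-1\otimes t)^4(\partial\otimes\partial)$, which is injective. Hence $V$ is not a subquotient of any $F(N)$.
\end{example}

For general $\fk$, Theorem \ref{main} reduces the classification to the noetherian algebra $\B$; it does not list the simple $\B$-modules of finite type. Our proof also uses the finiteness of all the spaces $\Hom_\fk(E,V)$. We do not know whether, for general $\fk$, one nonzero finite-dimensional space of this kind would suffice.

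\end{document}
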